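\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Galilei Covariance with Gravity and the (10,1) Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flat $(4,1)$ space on which the Galilei transformations act linearly describes free motion. It is shown that every analytic Newtonian system with $n$ degrees of freedom is locally a submanifold of the analogous flat space of dimension $\frac12(n+1)(n+2)+1$, with the time and the mass direction preserved. This dimension is optimal: a generic potential, even one obeying the Laplace equation, admits no isometric immersion of any kind in a smaller Minkowski space. For $n=3$ the optimal dimension is eleven. It is nine for static potentials and eight for the Kepler problem. A necessary and sufficient condition for a global embedding is also derived.
\end{abstract}

Non-relativistic physics becomes manifestly covariant when a fifth coordinate, conjugate to the mass, is added to space and time \cite{tak}. In the formulation of Santana, Khanna and Takahashi \cite{skt}, Euclidean space is embedded in a flat space $\mathcal G$ of signature $(4,1)$, called there a de Sitter space. The Galilei transformations are isometries of $\mathcal G$, and the central charge generates the translations along a null direction. The dynamics so obtained is that of a free particle.

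Forces can be included at the price of curvature. Let $I$ be an open time interval and $Q$ a connected $n$-dimensional manifold, and consider on $I\times Q$ the Lagrangian
\begin{equation}
\mathcal L=\tfrac12a_{ij}\dot x^i\dot x^j+b_i\dot x^i-V, \label{lag}
\end{equation}
where $a$ is positive definite and $a,b,V$ depend on $(t,x)$. This system is described by the Lorentzian metric
\begin{equation}
g=a_{ij}dx^idx^j+2b_i\,dx^idt-2V\,dt^2-2\,dt\,ds \label{g}
\end{equation}
on $I\times Q\times\mathbb R$, which was found by Eisenhart \cite{eis} and related to Newton--Cartan gravity by Duval, Burdet, K\"unzle and Perrin \cite{duv}. For a particle in Euclidean space it reduces to the pp-wave
\begin{equation}
g_V=d\mathbf x^2-2V(t,\mathbf x)\,dt^2-2\,dt\,ds, \label{gV}
\end{equation}
which is Ricci-flat when $\nabla^2V=0$ and flat only when $V$ is affine in $\mathbf x$. The flat space is then lost, together with the linear action of the Galilei group. The aim of this paper is to recover both by enlarging $\mathcal G$, and to find exactly how many dimensions are needed.

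Two general answers were available. The Janet--Cartan--Friedman theorem \cite{jcf} places any analytic metric (\ref{g}) locally in a Minkowski space of dimension $\frac12(n+2)(n+3)$, which is fifteen for $n=3$, but it ignores the Galilean structure. Gibbons \cite{gib} embeds (\ref{gV}) in only $n+4$ flat dimensions, but two of them are times (see also Ref.~\cite{col}). With one time there are global obstructions, discovered by Penrose \cite{pen} and characterized for general space-times by M\"uller and S\'anchez \cite{ms}. The geometry induced on a given Newton--Cartan submanifold is developed in Ref.~\cite{arm}.

Here we determine the optimal local dimension with one time. The main point is the lower bound. The usual count of equations and unknowns does not give it, because (\ref{gV}) contains a single arbitrary function, and indeed the bound is false with two times. To our knowledge it is new, already for the gravitational pp-waves of general relativity. We assume $n\ge2$ throughout.

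Let us first fix the notion of embedding. Denote by $\mathcal G_N$ the space of vectors $(\mathbf X,X^+,X^-)$, with $\mathbf X\in\mathbb R^N$, endowed with the metric $d\mathbf X^2-2\,dX^+dX^-$. It is a Minkowski space of dimension $N+2$, and $\mathcal G=\mathcal G_3$. Its isometries that preserve $\partial/\partial X^-$ form the extended Galilei group of $\mathbb R^N$. An isometric embedding of (\ref{g}) will be called \emph{Galilean} if it has the form
\begin{equation}
(t,x,s)\longmapsto\big(\mathbf X(t,x),\ t,\ s+S(t,x)\big). \label{emb}
\end{equation}
The time and the mass generator $\partial_s$ of the system are then those of the flat space. With subscripts on $\mathbf X$, $S$ and $V$ denoting derivatives, the map (\ref{emb}) is isometric exactly when
\begin{equation}
\mathbf X_i\cdot\mathbf X_j=a_{ij},\qquad
\mathbf X_t\cdot\mathbf X_i=b_i+S_i,\qquad
\tfrac12\mathbf X_t^2=S_t-V . \label{iso}
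\end{equation}
These equations say that $\frac12(d\mathbf X/dt)^2=\mathcal L+dS/dt$. The system is thus a free particle confined to a moving surface, in the spirit of Hertz's mechanics without forces \cite{her}. The setting of Ref.~\cite{skt} is the case $V=S=0$, $\mathbf X=\mathbf x$.

To solve Eqs.~(\ref{iso}) we use two classical facts \cite[Chap.~1]{hh}. Near any point, an analytic Riemannian $n$-manifold has an analytic isometric embedding in $\mathbb R^{n(n+1)/2}$. It also has a \emph{free} one in $\mathbb R^{n(n+3)/2}$, meaning that the vectors $\mathbf X_i$ and $\mathbf X_{ij}$, $i\le j$, form a basis. (Free embeddings of flat space in $\mathbb R^9$ also occur in the non-relativistic limit of embedding gravity \cite{pas}.)

Let $a,b,V$ be analytic near a point with $t=0$, and put $N=n(n+3)/2$. Following Janet's method, take for $\mathbf X(0,\cdot)$ a free isometric embedding of $a(0,\cdot)$, and determine $\mathbf X_t(0,\cdot)$ from
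\begin{equation}
\mathbf X_t\cdot\mathbf X_i=b_i,\qquad
\mathbf X_t\cdot\mathbf X_{ij}=\tfrac12(\partial_ib_j+\partial_jb_i-\partial_ta_{ij}). \label{init}
\end{equation}
With $f_i=\partial_tb_i+V_i$, consider the $N$ equations
\begin{equation}
\begin{aligned}
\mathbf X_{tt}\cdot\mathbf X_i&=f_i,\\
\mathbf X_{tt}\cdot\mathbf X_{ij}&=\mathbf X_{ti}\cdot\mathbf X_{tj}
+\tfrac12(\partial_if_j+\partial_jf_i-\partial_t^2a_{ij}).
\end{aligned} \label{ck}
\end{equation}
By freeness they can be solved for $\mathbf X_{tt}$, and the Cauchy--Kovalevskaya theorem gives an analytic solution with these initial data.

Eqs.~(\ref{ck}) imply $\partial_t^2(\mathbf X_i\cdot\mathbf X_j-a_{ij})=0$. The bracket vanishes at $t=0$, and so does its time derivative, by Eqs.~(\ref{init}). Hence the first of Eqs.~(\ref{iso}) holds. The third holds if we define $S=\int_0^t(\frac12\mathbf X_t^2+V)\,dt$. Finally,
\[
\partial_t(\mathbf X_t\cdot\mathbf X_i-b_i-S_i)=\mathbf X_{tt}\cdot\mathbf X_i-f_i=0 ,
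\]
and this bracket also vanishes at $t=0$, which gives the second. The map (\ref{emb}) is an immersion, hence locally an embedding.

If the system is static, that is, $b=0$ and $a,V$ do not depend on $t$, the equivalence principle does better. Choose a constant $\kappa>|dV|$ near the given point, and let $\psi(x)$ be an isometric embedding of the Riemannian metric $a-dV^2/\kappa^2$ in $\mathbb R^{n(n+1)/2}$. Then Eqs.~(\ref{iso}) are satisfied by
\begin{equation}
\mathbf X=\Big(\psi(x),\ \frac{V(x)}\kappa+\frac{\kappa t^2}2\Big),\qquad
S=tV+\frac{\kappa^2t^3}6 . \label{stat}
\end{equation}
This is a rigid surface of height $V/\kappa$, in uniform acceleration. We have obtained the following.

\medskip\noindent
\textbf{Proposition 1}: Near each point, every analytic system (\ref{lag}) has a Galilean embedding in $\mathcal G_N$ with $N=n(n+3)/2$. For a static system one can take $N=n(n+1)/2+1$. \hfill$\Box$
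\medskip

We now show that neither number can be lowered, even for the metrics $g_V$, and even if immersions that are not Galilean are allowed. Three classes of potentials will be treated together:
\[
\text{(a) all }V(t,\mathbf x);\qquad
\text{(b) those with }\nabla^2V=0;\qquad
\text{(c) those with }V_t=0 .
\]
Call \emph{independent} the following Taylor coefficients of $V$ at the origin: all of them in case (a), those of degree at most one in $x^n$ in case (b), and those of degree zero in $t$ in case (c). They can be prescribed arbitrarily in a formal series of the class, and the other coefficients are rational linear combinations of them.

Divide the coordinates $z^A=(t,\mathbf x,s)$ into \emph{active} ones, $z^\mu,z^\nu$, and \emph{passive} ones, $z^\rho$. The passive coordinates are $s$ in cases (a) and (b), and $t,s$ in case (c). Let $d$ be the number of active coordinates, and set
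\[
E=\tfrac12d(d+1),\qquad
q=E\ \text{ in (a), (b)},\qquad q=E+2\ \text{ in (c)}.
\]
In each case $q$ is one less than the dimension $N+2$ of Proposition~1. Writing $(\cdot|\cdot)$ for the inner product of $q$-dimensional Minkowski space, an isometric immersion $Z$ of $g_V$ satisfies
\begin{equation}
(Z_A|Z_B)=g_{AB},\qquad Z_A=\partial_AZ . \label{Z}
\end{equation}
We claim that some nonzero rational polynomial in the independent coefficients vanishes whenever Eq.~(\ref{Z}) has a smooth solution near the origin.

The proof is by contradiction, in five steps. It uses a second-order obstruction, as in the theory of linearization instability \cite{fm}. If $V$ could be varied freely, the quadratic terms of Eq.~(\ref{Z}) would have to be absorbed by the linear ones. With a positive definite normal space there are too few unknowns for this.

\emph{First}, we construct a generic formal solution. Suppose the claim is false, and list the nonzero rational polynomials as $P_1,P_2,\dots$. For each $l$ there is then a potential of the class that admits a solution of Eq.~(\ref{Z}) and at which $P_1\cdots P_l\neq0$. Let $F$ be a nonprincipal ultrapower of $\mathbb R$, which is an ordered field. The sequences of Taylor coefficients of these potentials and solutions define formal power series $V$ and $Z$ over $F$.

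Each coefficient of Eq.~(\ref{Z}), or of the equation defining the class, is a polynomial relation. Hence $V$ belongs to the class and $Z$ satisfies Eq.~(\ref{Z}). By construction, the independent coefficients of $V$ are algebraically independent over $\mathbb Q$. Let $K$ be the field of fractions of $F[[z]]$. We order $K$ by giving a series the sign of its lowest term in the graded lexicographic order.

\emph{Second}, we vary this solution. A derivation $\delta$ of the field $F$ acts on series coefficientwise and commutes with every $\partial_A$. In characteristic zero, a derivation may be prescribed arbitrarily on algebraically independent elements. Therefore $\delta V$ runs over all the series of the class. Let $\mathcal T$ be the set of all the $\delta Z$, and define
\[
L_{AB}(Y)=(Z_A|Y_B)+(Z_B|Y_A),\qquad
\Pi_{AB}(Y,Y')=(Y_A|Y'_B)+(Y_B|Y'_A).
\]
Applying $\delta$ to Eq.~(\ref{Z}) gives
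\begin{equation}
L(\delta Z)=-2\,\delta V\,dt^2 . \label{first}
\end{equation}
Applying a second derivation $\delta'$ gives $L(\delta'\delta Z)+\Pi(\delta Z,\delta'Z)=-2\,\delta'\delta V\,dt^2$. The series $\delta'\delta V$ is in the class, so it equals $\delta''V$ for some $\delta''$. By Eq.~(\ref{first}),
\begin{equation}
\Pi(\delta Z,\delta'Z)=L(\delta''Z-\delta'\delta Z). \label{second}
\end{equation}

\emph{Third}, we extract from $\mathcal T$ a polarization vector $\xi(k)$. Let $\mathcal D=K[\partial_A]$ be the ring of linear differential operators with coefficients in $K$. Let $M$ be the $K$-vector space of functions $\mathcal T\to K$ spanned by the maps $Y\mapsto\partial^\alpha Y^a$, where $a=1,\dots,q$. It is a left $\mathcal D$-module, filtered by the order $|\alpha|$. The graded module $\mathrm{gr}\,M$ is generated over the polynomial ring $K[k]$, where $k_A$ stands for $\partial_A$, by the classes $e^a$ of the maps $Y\mapsto Y^a$. The module $M$ contains the element
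\[
u(Y)=(Z_t|Y_t),\qquad\text{for which}\qquad u(\delta Z)=-\delta V .
\]

Let $J\subset K[k]$ be the ideal
\[
\text{(a) }(k_s),\qquad\text{(b) }(k_s,\mathbf k^2),\qquad\text{(c) }(k_s,k_t),
\]
and let $\Omega$ be its set of zeros over the algebraic closure of $K$. The ideal $J$ is prime; for $n=2$ in case (b), this is so because $-1$ is not a square in $K$. The points of $\Omega$ with coordinates in $\mathbb Q(i)$ are Zariski dense, since $\Omega$ is a linear space or a quadric cone that is parametrized rationally over $\mathbb Q(i)$, componentwise if $n=2$.

Suppose $P\in\mathcal D$ annihilates $u$. Then it annihilates all series of the class, and hence the exponentials $\exp(k_Az^A)$ at these points of $\Omega$. By density,
\begin{equation}
Pu=0\quad\Longrightarrow\quad\text{the total symbol of $P$ belongs to $J$.} \label{ann}
\end{equation}
As $J$ is homogeneous, the principal symbol belongs to $J$ too.

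We now use a standard property of characteristic varieties \cite[App.~D]{htt}. For a finitely generated $\mathcal D$-module, the support of the graded module is the same for all good filtrations, and it contains the corresponding support of any submodule. By (\ref{ann}), the prime $J$ is in the support for $\mathcal Du$, and therefore in the support of $\mathrm{gr}\,M$. By Nakayama's lemma, $\mathrm{gr}\,M$ has a nonzero $K[k]$-linear map to the field of fractions of $K[k]/J$. Clearing denominators, we obtain a nonzero map
\begin{equation}
\mathrm{gr}\,M\longrightarrow K[k]/J,\qquad e^a\longmapsto\xi^a(k). \label{xi}
\end{equation}

By Eq.~(\ref{first}), $L_{AB}$ is zero in $M$ unless $A=B=t$. For all the other pairs of indices, therefore,
\[
k_A(Z_B|\xi)+k_B(Z_A|\xi)=0\qquad\text{in the domain }K[k]/J .
\]
Since $k_1\notin J$, the choice $A=B=1$ gives $(Z_1|\xi)=0$. The choice $A=1$ then gives $(Z_B|\xi)=0$ for every $B$. Thus $\xi$ is normal to the immersion.

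The $Z_B$ span a nondegenerate subspace of $K^q$ that contains a timelike vector. Its orthogonal complement is positive definite, by Sylvester's law for the ordered field $K$. Choose $k_0\in\Omega$ with coordinates in $\mathbb Q(i)$ and $\xi(k_0)\neq0$. Then $\xi(k_0)=\xi'+i\xi''$ with $\xi',\xi''\in K^q$ normal, and
\begin{equation}
(\xi(k_0)|\xi(\bar k_0))=(\xi'|\xi')+(\xi''|\xi'')>0 . \label{pos}
\end{equation}
This is the only place where the signature is used.

\emph{Fourth}, we find an operator that annihilates the image of $L$. Eq.~(\ref{Z}) gives
\[
2(Z_C|Z_{AB})=\partial_Ag_{BC}+\partial_Bg_{AC}-\partial_Cg_{AB}.
\]
In cases (a) and (b) it follows that the $E$ vectors $Z_{\mu\nu}$ are orthogonal to $Z_s$, so they lie in a space of dimension $E-1$. In case (c) they are orthogonal to all the $Z_C$, so they lie in a space of dimension $E-n$. In every case there is a nonzero symmetric array $R^{\mu\nu}$ over $K$ with $R^{\mu\nu}Z_{\mu\nu}=0$. For each passive index put
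\begin{equation}
\Lambda_\rho(Y)=R^{\mu\nu}(Z_\rho|Y_{\mu\nu})
=R^{\mu\nu}\big(\partial_\mu L_{\rho\nu}-\tfrac12\partial_\rho L_{\mu\nu}\big)(Y). \label{Lam}
\end{equation}
The second equality holds because the two sides differ by $R^{\mu\nu}(Z_{\mu\nu}|Y_\rho)=0$.

The operators $L_{\mu\nu}$ and $\Lambda_\rho$ contain only active derivatives. We seek operators $C^{\mu\nu}=C^{\nu\mu}$ and $c^\rho$, not all zero and also containing only active derivatives, such that
\begin{equation}
C^{\mu\nu}L_{\mu\nu}+c^\rho\Lambda_\rho=0 . \label{rel}
\end{equation}
Scalar operators of this kind with order at most $j$ form a $K$-space of dimension $h_j=\binom{j+d}{d}$, and $h_{j+2}/h_j\to1$. In cases (a) and (b), the left side of Eq.~(\ref{rel}) defines a $K$-linear map from a space of dimension $(E+1)h_j$ to one of dimension $Eh_{j+2}$. It has a nonzero kernel for large $j$.

In case (c) the two dimensions are $qh_j$ and $qh_{j+2}$, so one more observation is needed. The operators $L_{\mu\nu}$ and $\Lambda_\rho$ now annihilate $\mathcal T$, because they do not involve $L_{tt}$. Let $M'_j\subset M$ be spanned by the maps $Y\mapsto\partial^\alpha Y^a$ with $\alpha$ spatial and $|\alpha|\le j$, and let $\{\phi_l\}$ be a basis of $M'_j$. The $h_j$ spatial derivatives of $u$ of order at most $j$ are linearly independent, by (\ref{ann}). They lie in the span of the $\phi_l$ and the $\partial_t\phi_l$, whence $\dim M'_j\ge h_j/2$. The image of our linear map therefore has dimension at most
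\[
qh_{j+2}-\dim M'_{j+2}\le(q-\tfrac12)h_{j+2},
\]
which is less than $qh_j$ for large $j$. A relation (\ref{rel}) thus exists in all three cases.

Next we compare the orders in Eq.~(\ref{rel}). If some $c^\rho$ is nonzero, fix $\rho$ so that $c^\rho$ has the largest order, say $r$. The vector $\eta=g^{\rho A}Z_A$ satisfies $(\eta|Z_\rho)=1$ and is orthogonal to the other $Z_A$. Substitute $Y=f\eta$, with $f$ an indeterminate scalar function. As operators on $f$, the $L_{\mu\nu}$ have order zero, $\Lambda_\rho$ has order exactly two, and the other $\Lambda$, if present, has order at most one. So Eq.~(\ref{rel}) requires some $C^{\mu\nu}$ to have order at least $r+2$.

Consequently the $C^{\mu\nu}$ are not all zero. If $m$ is their largest order, every nonzero $c^\rho$ has order at most $m-2$. By Eqs.~(\ref{Lam}) and (\ref{rel}), the operator on symmetric tensors
\[
\widehat C(H)=C^{\mu\nu}H_{\mu\nu}
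+c^\rho R^{\mu\nu}\big(\partial_\mu H_{\rho\nu}-\tfrac12\partial_\rho H_{\mu\nu}\big)
\]
satisfies $\widehat CL=0$. Its principal symbol is the degree-$m$ symbol $\sigma^{\mu\nu}(k)\neq0$ of $C^{\mu\nu}$, and it depends only on the active components of $k$. The terms of order $m+1$ in Eq.~(\ref{rel}) give $\sigma^{\mu\nu}(k)k_\mu Z_\nu=0$, that is,
\begin{equation}
\sigma^{\mu\nu}(k)\,k_\mu=0 . \label{trans}
\end{equation}

\emph{Fifth}, we apply $\widehat C$ to Eq.~(\ref{second}), obtaining $\widehat C\,\Pi(Y,Y')=0$ for all $Y,Y'\in\mathcal T$. By the Leibniz rule, the left side is given by an element of $M\otimes_KM$ of total order at most $m+2$. Since $M$ is a space of $K$-valued functions on $\mathcal T$, the product $M\otimes_KM$ injects into the functions on $\mathcal T\times\mathcal T$. This element is therefore zero, and so is its part of degree $m+2$ in $\mathrm{gr}(M\otimes_KM)=\mathrm{gr}\,M\otimes_K\mathrm{gr}\,M$. Using the map (\ref{xi}) on both factors, we find on $\Omega\times\Omega$
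\begin{equation}
\beta(k,k')\,(\xi(k)|\xi(k'))=0,\qquad
\beta(k,k')=\sigma^{\mu\nu}(k+k')\,k_\mu k'_\nu . \label{beta}
\end{equation}

If $\Omega$ is irreducible, Eqs.~(\ref{pos}) and (\ref{beta}) force $\beta=0$ on $\Omega\times\Omega$. The only exception is case (b) with $n=2$, where $\Omega$ consists of two conjugate planes. There the same equations and the symmetry of $\beta$ give $\beta=0$ whenever $k$ and $k'$ lie in different planes. Put $p=k+k'$ and $v=k-k'$. By Eq.~(\ref{trans}), the condition $\beta=0$ reads
\begin{equation}
\sigma^{\mu\nu}(p)\,v_\mu v_\nu=0 . \label{vv}
\end{equation}
In cases (a) and (c), the active components of $p$ and $v$ are arbitrary, so $\sigma=0$.

In case (b), fix $p$ with $\mathbf p^2\neq0$. Both $k$ and $k'$ lie in $\Omega$ when
\[
\mathbf v\cdot\mathbf p=0,\qquad \mathbf v^2=-\mathbf p^2,\qquad v_t\ \text{arbitrary}.
\]
For $n=2$ they then lie in different planes, because $\mathbf p^2\ne0$. Every $v$ with $\mathbf v\cdot\mathbf p=0$ and $\mathbf v^2\neq0$ is a multiple of such a vector, so Eq.~(\ref{vv}) holds on the whole hyperplane $\mathbf v\cdot\mathbf p=0$. This hyperplane does not contain $p$, and Eq.~(\ref{trans}) then gives $\sigma(p)=0$.

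In all cases $\sigma$ vanishes identically, in contradiction with the fourth step. The claim is proved. Since a smaller Minkowski space is contained in a larger one, we can state the main result.

\medskip\noindent
\textbf{Proposition 2}: Let $q=\frac12(n+1)(n+2)$ for arbitrary potentials and for vacuum potentials, and let $q=\frac12n(n+1)+2$ for static potentials. For each of these classes there is a polynomial $P$ in finitely many derivatives of $V$, not identically zero on the class, with the following property. If $V$ is a smooth potential of the class and $P\neq0$ at a point, then no neighborhood of that point has a smooth isometric immersion of $g_V$ in a Minkowski space of dimension at most $q$. For a generic analytic potential of the class, the least dimension is therefore exactly $q+1$, and it is attained by a Galilean embedding. \hfill$\Box$
\medskip

Here generic means outside the zero set of $P$, so each class contains polynomial potentials that need $q+1$ dimensions. In particular, one vacuum potential on flat space costs as many dimensions as the most general system (\ref{lag}).

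It is instructive to compare this with the two-time embeddings of Refs.~\cite{gib,col}. Add to $\mathcal G_n$ two coordinates with metric $2\,dU\,dW$. Then
\[
(\mathbf X,X^+,X^-,U,W)=(\mathbf x,\ t,\ s+tV,\ t^2/2,\ V)
\]
induces $g_V$ for every $V$. A change of $V$ displaces this submanifold along a null normal, which is what Eq.~(\ref{pos}) forbids. For $n=2$, a generic gravitational pp-wave of general relativity thus needs seven flat dimensions with one time, although six suffice with two.

Special potentials may need fewer dimensions, and central forces can be settled completely. We begin with a lower bound, using the argument of Chern and Kuiper in the form given by Moore \cite{ck}. Let $\alpha$ be the second fundamental form of an isometric immersion of $g_V$ in a Minkowski space of dimension $n+2+\ell$. It takes values in a Euclidean space of dimension $\ell$. Up to symmetries and sign, the only curvature components of $g_V$ are $R_{titj}=V_{ij}$. For spatial vectors $y,y'$ and arbitrary tangent vectors $w,w'$, the Gauss equation therefore gives
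\begin{equation}
(\alpha(y,w')|\alpha(y',w))=(\alpha(y,w)|\alpha(y',w')). \label{gauss}
\end{equation}
Choose $w$ to maximize the rank of $\alpha(\cdot,w)$ on spatial vectors, and let $y$ be in its kernel, which has dimension at least $n-\ell$. For any $w'$, the vector $\alpha(y,w')$ lies in the image of this map, since otherwise $\alpha(\cdot,w+\varepsilon w')$ would have larger rank for small $\varepsilon\ne0$. By Eq.~(\ref{gauss}) it is also orthogonal to that image. Hence $\alpha(y,\cdot)=0$, and the Gauss equation gives $V_{ij}y^j=0$. We conclude that
\begin{equation}
\ell\ \ge\ \operatorname{rank}(V_{ij}). \label{rank}
\end{equation}
For $V=V(r)$ the eigenvalues of $V_{ij}$ are $V''$ and $V'/r$, so $\ell\ge n$ wherever $V'V''\neq0$.

To attain this bound we adapt a construction of Schur \cite{sch}. For any $0<\varepsilon<1$, the unit $m$-sphere has local isometric immersions in the sphere of radius $\varepsilon$ of $\mathbb R^{2m}$. For $m=1$ this is clear. For the inductive step, write the metric as $d\theta^2+\sin^2\!\theta\,d\omega^2$, and let $\mathbf y(\omega)$ immerse $d\omega^2$ in a sphere of radius $\varepsilon/2$. The required map is $(\sin\theta\;\mathbf y,\ R\cos\varphi,\ R\sin\varphi)$, where $R(\theta)$ and $\varphi(\theta)$ are given by
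\[
R^2=\varepsilon^2\big(1-\tfrac14\sin^2\theta\big),\qquad
R^2\varphi'^2=1-\tfrac14\varepsilon^2\cos^2\theta-R'^2 .
\]
The last expression is positive because $R'^2\le\varepsilon^2/48$.

Now take such an immersion $\mathbf y$ with $m=n-1$ and $\varepsilon=1/2$. For $\kappa$ large, put
\[
\psi=(r\,\mathbf y,\ \chi(r)),\qquad \chi'^2=\tfrac34-V'^2/\kappa^2 .
\]
This maps into $\mathbb R^{2n-1}$ and induces $d\mathbf x^2-dV^2/\kappa^2$. Eq.~(\ref{stat}) then provides a Galilean embedding in $\mathcal G_{2n}$.

\medskip\noindent
\textbf{Proposition 3}: Let $V(r)$ be a smooth central potential. Near a point with $r>0$ and $V'V''\neq0$, the least dimension of a Minkowski space in which $g_V$ can be isometrically immersed is $2n+2$, and it is attained by a Galilean embedding. For the Kepler problem in three dimensions it is eight. \hfill$\Box$
\medskip

Finally, let us consider global embeddings of smooth systems. The argument is a Galilean counterpart of that of Ref.~\cite{ms}. The link between the causal structure of (\ref{g}) and the Hamilton--Jacobi equation is studied in Ref.~\cite{min}. Suppose that there is a smooth function $S$ on $I\times Q$ with
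\begin{equation}
\mathcal L+\frac{dS}{dt}>0\qquad\text{for all positions, times and velocities.} \label{hj}
\end{equation}
This means precisely that
\[
h=a_{ij}dx^idx^j+2b_i\,dx^idt-2V\,dt^2+2\,dS\,dt
\]
is a Riemannian metric on $I\times Q$. By Nash's theorem \cite{nash}, $h$ is induced by a smooth embedding $\mathbf X$ in some $\mathbb R^N$. The map (\ref{emb}) is then a global Galilean embedding.

Conversely, suppose that (\ref{g}) has any global isometric immersion in a Minkowski space, and let $\tau$ be the pull-back of an inertial time coordinate. Since $\partial_s$ is null, $\partial_s\tau$ never vanishes, and we may take it to be positive. Fix $x$ and two times $t_0<t_1$ in $I$. For large $\lambda$, the curve $t\mapsto(t,x,\lambda t+\text{const})$ is timelike and future directed on $[t_0,t_1]$. Along it $\tau$ increases by at least the proper time,
\[
\int_{t_0}^{t_1}\sqrt{2\lambda+2V}\,dt ,
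\]
which tends to infinity with $\lambda$.

Keeping the initial point fixed shows that $\tau(t_1,x,s)\to+\infty$ as $s\to+\infty$. Keeping the final point fixed shows that $\tau(t_0,x,s)\to-\infty$ as $s\to-\infty$. Every time in $I$ can play both roles, so the spacelike hypersurface $\tau=0$ is a smooth graph $s=-S(t,x)$ over all of $I\times Q$. Its induced metric is $h$, and (\ref{hj}) follows.

\medskip\noindent
\textbf{Proposition 4}: For a smooth system (\ref{lag}) the following are equivalent: (i) the metric (\ref{g}) has a global isometric immersion in some Minkowski space; (ii) it has a global Galilean embedding in some $\mathcal G_N$; (iii) the Lagrangian becomes positive after adding a total time derivative. \hfill$\Box$
\medskip

As an example, if $b=0$ and $V\le c$, then $S=(c+1)t$ satisfies (\ref{hj}). This covers the Kepler problem and the gravitational many-body problem, with the collisions removed.

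For the oscillator $V=\frac12\omega^2\mathbf x^2$, the function $S=t+\frac12\omega\mathbf x^2\tan\omega t$ works on $|t|<\pi/2\omega$, and no longer interval is possible. Indeed, for $T>\pi/\omega$ the paths $\mathbf c\sin(\pi t/T)$, $0\le t\le T$, have fixed ends and action unbounded below, which is incompatible with (\ref{hj}). This is the obstruction of Ref.~\cite{pen}.

In the quantum theory, the wave equation of $g_V$ for a field $e^{-ims/\hbar}\Psi(t,\mathbf x)$ is the Schr\"odinger equation with potential $mV$ \cite{duv}. After a Galilean embedding, the mass $m$ is the eigenvalue of the central generator of the ambient Galilei group, just as in the free case of Ref.~\cite{skt}.

To sum up, the flat covariant description of Galilean physics extends to systems with forces, and its cost in dimensions has been determined. For a particle in three-dimensional space, the smallest flat spaces with one time are the following.
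\begin{center}
\begin{tabular}{lcc}
Potential & Space & Signature\\ \hline
$V=0$ (Ref.~\cite{skt}) & $\mathcal G_3$ & $(4,1)$\\
Kepler & $\mathcal G_6$ & $(7,1)$\\
generic static & $\mathcal G_7$ & $(8,1)$\\
generic time-dependent, in vacuum or not & $\mathcal G_9$ & $(10,1)$
\end{tabular}
\end{center}
These dimensions are local. The lower bounds hold for smooth immersions, while the last two upper bounds assume analytic potentials. We have not determined the least dimension of the global embeddings of Proposition~4, nor the optimal local dimension for generic potentials that are both static and harmonic when $n\ge3$.

\end{document}
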